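\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\A}{{\mathbb A}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\SL}{{\bf SL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ML}{ML}

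\title{Affine varieties with more than one $\C_+$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification}: 14R20, 14R25, 13N15.\\
\mbox{\hspace{11pt}}{\it Key words}: $\C_+$-action, locally nilpotent
derivation, pluricanonical form, Gizatullin surface, plinth ideal}

\begin{document}

\begin{abstract}
We ask when a normal affine variety of arbitrary dimension with a
$\C_+$-action carries a second action with different general orbits.
We attach to the given action a discriminant divisor on its quotient,
and show that one logarithmic pluricanonical form with poles bounded by
this divisor excludes all other actions. When the quotient map has a
Noether normalization we give a complete answer: a second action exists
if and only if the associated graded ring has one, and if and only if
the given action lies in a fibration by Gizatullin surfaces. As an
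application we restrict the plinth ideals of locally nilpotent
derivations of polynomial rings in any number of variables.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

Let $V\not\cong\A^1_\C\times\C^*$ be a normal affine surface with a
nontrivial $\C_+$-action. By the work of Gizatullin \cite{Gi}, Bertin
\cite{Be}, Bandman and Makar-Limanov \cite{BaML} and Dubouloz \cite{Du},
$V$ has a second action with different general orbits exactly when it
can be completed by a zigzag, that is, by a chain of smooth rational
curves. For surfaces with a $\C^*$-action, Flenner and Zaidenberg
\cite[Corollary 4.4 and Theorem 4.5]{FlZa} expressed this as a condition
on $\Q$-divisors on a curve.

Our purpose is {\em to read off from one $\C_+$-action on a normal affine
variety $V=\Spec B$ of any dimension $n\ge 2$ whether there is another
one}. No $\C^*$-action is assumed. If there is no other action then $V$
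is called {\em semirigid}. We write $\p$ for the locally nilpotent
derivation of the given action and $A=\ker\p$ for its ring of invariants.

For $n\ge3$ this question has usually been treated one family at a time.
Following Makar-Limanov \cite{ML} and Kaliman and Makar-Limanov
\cite{KaML}, one chooses a filtration of $B$ adapted to its equations and
excludes derivations of the associated graded ring. Alhajjar \cite{Al}
used the filtration by the kernels of the powers of $\p$ to prove
semirigidity of certain rings. The graded ring $\gr B$ and the Rees
algebra of this filtration were studied by Freudenburg \cite{Fr2} and by
Dubouloz, Hed\'en and Kishimoto \cite{DHK}. We use the same filtration in
two ways. We extract from it a numerical obstruction that needs no
equations, and we prove a converse to the passage from $B$ to $\gr B$.

\smallskip

{\em Arbitrary actions}: We define an effective {\em discriminant}
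$\Delta$ on the quotient, which measures the degeneration of the orbits
(Definition \ref{disc}). In Theorem \ref{thmA} we show that {\em $V$ is
semirigid as soon as the quotient carries a nonzero $m$-canonical form
with poles bounded by $m\Delta$ and with logarithmic poles at infinity}.
Here $A$ need not be finitely generated. If $B$ is factorial and $\p$ is
irreducible, then $\Delta$ is at least one half of the divisor of the
plinth ideal $A\cap\p B$ (Proposition \ref{half}). It follows that {\em for
an irreducible locally nilpotent derivation of $\C[x_1,\dots,x_n]$, the
primes whose squares divide the plinth ideal generate an algebra of
transcendence degree at most $n-2$} (Corollary \ref{poly}). This bound is
sharp.

\smallskip

{\em Actions with a Noether normalization}: Suppose that $B$ is integral
over $A[p]$ for some $p\in B$. In Theorem \ref{thmB} we show that {\em $V$
has a second $\C_+$-action if and only if $\gr B$ has a homogeneous
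locally nilpotent derivation which is nonzero on $A$, and if and only if
the orbits of $\p$ lie in the fibers of a fibration of $V$ by Gizatullin
surfaces}. So in this case a second action can always be found in
relative dimension two. For factorial $B$ the criterion involves only
$A$ and the plinth ideal (Corollary \ref{ufd}). The homogeneous
threefolds $\SL_2/\Gamma$ show that the hypothesis cannot be omitted
(Example \ref{sl2}).

\smallskip

Interest in such questions comes largely from the cancellation problem,
which is now known to have a negative answer for $\A^n_\C$ with $n\ge4$
\cite{OAI, ADWW}. Our results do not settle the case $n=3$; see Remark
\ref{limits}.

Section 1 collects standard facts. Sections 2 and 3 contain the two main
theorems, Section 4 gives applications, and Section 5 gives examples.

\section{$\C_+$-actions and filtrations}

\begin{prop}[see {\cite[Chapter 1]{Fr1}}]\label{facts}
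Let $R$ be a $\C$-domain of finite transcendence degree.
\begin{enumerate}
\item[(a)] The kernel of a nonzero locally nilpotent derivation $D$ of
$R$ is factorially closed and algebraically closed in $R$, and
$\trdeg\ker D=\trdeg R-1$.
\item[(b)] There is $r\in R$ with $0\ne h:=Dr\in\ker D$. For any such $r$
the ring $R_h$ is the polynomial ring $(\ker D)_h[r/h]$.
\item[(c)] If $R$ is finitely generated and $D'$ is a locally nilpotent
derivation of a localization $S^{-1}R$ with $D'(S)=0$, then $cD'$ is a
locally nilpotent derivation of $R$ for some $c\in S$.
\end{enumerate}
\end{prop}

Two nonzero locally nilpotent derivations are {\em equivalent} if they
have the same kernel. By (a), if they are inequivalent then neither
kernel contains the other.

\begin{nota}\label{not}
Throughout, $V=\Spec B$ is a normal affine variety over $\C$ of dimension
$n\ge2$, and $\p\ne0$ is a locally nilpotent derivation of $B$. We let
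$$A=\ker\p,\qquad L=\Frac A,\qquad F=\Frac B.$$
The ring $A=L\cap B$ is normal. With $s=r/h$ as in Proposition
\ref{facts}(b) we have $B\otimes_AL=L[s]$ and $\p=d/ds$. A nonzero
$q\in B$ is thus a polynomial in $s$ of some degree $j=\deg q$, with
leading coefficient
$$a_q=\p^jq/j!\in A.$$
We let $B_j=\ker\p^{j+1}$. The ring $\gr B=\bigoplus_jB_j/B_{j-1}$ is
identified with the graded subring of $A[u]$ spanned by the leading forms
$\bar q=a_qu^{\deg q}$. Its degree zero part is $A$, and its degree one
part is nonzero. A derivation of $\gr B$ is {\em horizontal} if it is
nonzero on $A$.
\end{nota}

The next lemma is the usual homogenization argument \cite{ML, KaML, Al}.

\begin{lem}\label{hom}
If $B$ has a nonzero locally nilpotent derivation $\delta$ inequivalent to
$\p$, then $\gr B$ has a horizontal homogeneous locally nilpotent
derivation.
\end{lem}

\begin{proof}
Extend $\delta$ to a derivation of $B_h=A_h[s]$. As $A_h\cong B_h/(s)$ is
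finitely generated, the differences $\deg\delta q-\deg q$ are bounded
above. Let $e$ be their maximum over $q\in B$. Then $\delta$ induces a
nonzero locally nilpotent derivation $\bar\delta$ of $\gr B$ of degree
$e$. Choose $q\in\ker\delta\setminus A$. Then $\bar\delta\bar q=0$, and
$\gr B$ is algebraic over $A[\bar q]$. Hence $\bar\delta(A)\neq0$.
\end{proof}

\section{Pluricanonical forms and uniqueness of $\C_+$-actions}

Logarithmic pluricanonical forms have been used to rigidify
$\A^1$-fibrations since Iitaka and Fujita \cite{IiFu}. Here we multiply
them by the leading coefficients $a_q$. This allows the forms to have
poles along the base of the degenerate fibers, even when these fibers are
reduced.

\subsection{A valuative inequality}

\begin{sit}\label{log}
Let $M$ be a function field over $\C$ of transcendence degree $k$. Let
$\nu=e\cdot\ord_Z$, where $e\ge 1$ and $Z$ is a prime divisor on a smooth
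model of $M$. For a nonzero $m$-canonical form
$\eta\in(\Omega^k_M)^{\otimes m}$ we put
$$\nu^{\log}(\eta)=e\,(\ord_Z\eta+m).$$
Thus $\nu^{\log}(\eta)\ge0$ means that $\eta$ has at most a logarithmic
pole along $Z$.

Call $t_1,\dots,t_k\in M$ {\em adapted} to $\nu$ if $\nu(t_1)\ne0$ and
$t_2,\dots,t_k$ have value $0$ and algebraically independent residues.
Then $dt_1/t_1,dt_2,\dots,dt_k$ is a basis of $\Omega^1(\log Z)$ at the
generic point of $Z$. Consequently
\begin{equation}\label{e1}
\nu^{\log}\Bigl(b\,\Bigl(\frac{dt_1}{t_1}\wedge dt_2\wedge\dots\wedge
dt_k\Bigr)^{m}\Bigr)=\nu(b).
\end{equation}
Since $df/f$ is a section of $\Omega^1(\log Z)$ at this point for every
$f\in M^*$, we also have
\begin{equation}\label{e2}
\nu(\p f/\p t_i)\ge\nu(f)\qquad(i\ge2).
\end{equation}
\end{sit}

Let $\eta=b\,\eta_0^m$ be a nonzero $m$-canonical form of $L$, where
$b\in L$ and $\eta_0\in\Omega_L^{n-1}$, and let $q\in B$ have degree
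$j\ge1$. We define an $mj$-canonical form of $F$ by
$$\Theta(q,\eta)=a_q^m\,b^j\,(\eta_0\wedge ds)^{mj}.$$
It is unchanged under an affine change of the coordinate $s$ over $L$.

\begin{lem}\label{key}
Let $\nu$ be a divisorial valuation of $F$ which is nontrivial on $L$.
Then $\nu|L$ is a positive multiple of a divisorial valuation, and
$$\nu^{\log}\bigl(\Theta(q,\eta)\bigr)\ \ge\
m\,\nu(q)+j\,\nu^{\log}(\eta).$$
\end{lem}

\begin{proof}
The residue field of $\nu$ has transcendence degree $n-1$ over $\C$, and
at most $1$ over the residue field of $\nu|L$. The latter has
transcendence degree at most $n-2$, hence exactly $n-2$. This gives the
first assertion \cite[Lemma 2.45]{KoMo}. It also allows us to choose
$t_1,\dots,t_{n-1}\in L$ adapted to $\nu|L$ and to complete them by
$t_n\in F$ to a system adapted to $\nu$.

The derivations $\p$ and $\p/\p t_n$ of $F$ both vanish on $L$, so
$\p=\lambda\,\p/\p t_n$ with $\lambda\in F^*$. Applying (\ref{e2}) $j$
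times we get
$$\nu(a_q)=\nu(\p^jq)\ge j\,\nu(\lambda)+\nu(q).$$
Take $\eta_0=dt_1/t_1\wedge dt_2\wedge\dots\wedge dt_{n-1}$. Since
$\p s/\p t_n=\lambda^{-1}$, we have
$\eta_0\wedge ds=\lambda^{-1}\eta_0\wedge dt_n$. By (\ref{e1}),
$$\nu^{\log}\bigl(\Theta(q,\eta)\bigr)
=m\,\nu(a_q)+j\,\nu(b)-mj\,\nu(\lambda)\ge m\,\nu(q)+j\,\nu(b),$$
and $\nu(b)=\nu^{\log}(\eta)$.
\end{proof}

\subsection{The discriminant}

Call a prime divisor $E\subseteq V$ {\em vertical} if $\ord_E$ is
nontrivial on $L$. Then $\ord_E|L=m_Ev_E$ with an integer $m_E\ge1$ and a
normalized divisorial valuation $v_E$ of $L$. Let $\cV$ be the set of all
valuations $v_E$. For a normalized divisorial valuation $v$ of $L$ we
write $v(\eta)$ for the order of $\eta$ along the corresponding divisor.

\begin{defi}\label{disc}
The {\em discriminant} of $\p$ is the function on $\cV$ given by
$$\Delta(v)=\inf_{E,\,q}\left(
\frac{\ord_E\Theta(q,\eta)}{m\cdot m_E\cdot\deg q}-\frac{v(\eta)}{m}
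\right).$$
Here $E$ runs over the vertical prime divisors with $v_E=v$, and $q$ runs
over $B\setminus A$. The expression in brackets does not depend on $m$ or
on the nonzero $m$-canonical form $\eta$ of $L$.

Such a form $\eta$ is {\em admissible} if $v(\eta)\ge-m\Delta(v)$ for all
$v\in\cV$. It is {\em logarithmic at infinity} if $v(\eta)\ge-m$ for every
divisorial valuation $v$ of $L$ which takes a negative value on $A$.
\end{defi}

\begin{rem}
Lemma \ref{key} with $\nu=\ord_E$ shows that the expression in brackets is
at least $1-1/m_E$. Thus $\Delta\ge0$, and $\Delta$ dominates the usual
divisor of multiple fibers. With $r$ and $h$ as in \ref{not}, the choice
$q=r$ gives $\Delta(v_E)=0$ whenever $E\not\subseteq\{h=0\}$. So $\Delta$
has finite support. If $A$ is finitely generated and $V\to\Spec A$
maps no divisor into codimension $\ge2$, then $\Delta$ is an effective
$\R$-divisor on $\Spec A$.
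\end{rem}

\begin{thm}\label{thmA}
\begin{enumerate}
\item[(a)] Let $\delta\neq 0$ be a locally nilpotent derivation of $B$
inequivalent to $\p$, and let $\nu=-\deg_\delta$ be the valuation of $F$
given by its degree function. Then $\nu$ takes a negative value on $A$,
and every nonzero admissible $m$-canonical form $\eta$ of $L$ satisfies
$$\nu^{\log}(\eta)\le-m.$$
\item[(b)] If for some $m\ge1$ the field $L$ has a nonzero admissible
$m$-canonical form which is logarithmic at infinity, then $V$ is
semirigid.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b). The first assertion of (a) holds because
$A\not\subseteq\ker\delta$. Choose $q\in\ker\delta\setminus A$, and let
$j=\deg q\ge1$ and $\Theta=\Theta(q,\eta)$.

As $\eta$ is admissible, $\Theta$ has no pole along any vertical prime
divisor of $V$. The local ring of any other prime divisor is a
localization of $L[s]$, and there $\Theta$ has order $0$. So $\Theta$ is
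regular on the smooth locus of $V$.

By Proposition \ref{facts}(b) applied to $\delta$, the variety $V$ contains
an open cylinder $U\times\A^1_\C$ on which $\delta=\p/\p\sigma$, where
$\sigma$ is the coordinate on $\A^1_\C$. We may assume that $U$ is smooth
and carries a nowhere vanishing $(n-1)$-form $\omega$. Then
$$\Theta=f\cdot(\omega\wedge d\sigma)^{mj}\qquad\text{with}\quad
0\ne f\in\cO(U)[\sigma].$$
The valuation $\nu$ is the order along
$U\times\{\infty\}\subseteq U\times\pP^1$, where $d\sigma$ has a double
pole. Therefore $\nu^{\log}(\Theta)\le-mj$. On the other hand $\nu(q)=0$,
so Lemma \ref{key} gives $\nu^{\log}(\Theta)\ge j\,\nu^{\log}(\eta)$.
\end{proof}

\subsection{The factorial case}

\begin{sit}\label{fact}
Suppose that $B$ is factorial. Replacing $\p$ by an equivalent derivation
we may assume that it is {\em irreducible}, that is, no prime of $B$
divides all of $\p B$ \cite[Chapter 2]{Fr1}. Since $A$ is factorially
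closed, it is factorial, and the vertical prime divisors are the divisors
$E=\{h=0\}$ with $h$ a prime of $A$. We have $m_E=1$, and $E$ is the only
divisor above the $h$-adic valuation $v_h$ of $L$. We let
$$\pi=\prod_h h^{b_h}\in A$$
be a greatest common divisor of the plinth ideal $A\cap\p B$.
\end{sit}

\begin{prop}\label{half}
In the situation of \ref{fact}, $\pi^{\deg q}$ divides $a_q^2$ for every
nonzero $q\in B$. Moreover $\Delta(v_h)\ge b_h/2$ for every prime $h$ of
$A$.
\end{prop}

\begin{proof}
Fix $h$, and let $v=v_h$ and $b=b_h$. We may assume that $b>0$. Let
$\hat L$ be the completion of $L$ at $v$, and let $\Omega$ be its algebraic
closure, to which $v$ extends uniquely. The residue field of $\ord_h$ on
$F=L(s)$ is transcendental over that of $v$. So by \cite{APZ}, $\ord_h$ is
the restriction of a Gauss valuation
$$w_\alpha\Bigl(\sum_ic_i(s-\alpha)^i\Bigr)=\min_i\bigl(v(c_i)+i\rho\bigr)$$
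of $\Omega(s)$, for some $\alpha\in\Omega$ and $\rho\in\Q$. For every
conjugate $\alpha'$ of $\alpha$ over $\hat L$, the valuation $w_{\alpha'}$
with the same $\rho$ also restricts to $\ord_h$.

We claim that $\rho=0$. The formula gives
$\ord_h(\p q)\ge\ord_h(q)-\rho$ for $q\in B$. As $\p$ is irreducible, this
forces $\rho\ge0$. Next choose $q\in B$ whose residue is transcendental
over the residue field of $v$. For this $q$ the minimum is $0$ and is
attained at some $i\ge1$. Hence $-\rho=\ord_h(\p q)\ge0$, proving the
claim.

Let $\mu$ be the minimum of $0$ and of the values $v(\alpha-\alpha')$. The
arithmetic mean $\beta\in\hat L$ of the conjugates of $\alpha$ satisfies
$v(\alpha-\beta)\ge\mu$. By approximation we find $\beta\in L$ with the same
property. Then $k:=-\ord_h(s-\beta)$ satisfies $0\le k\le-\mu$. There is
$c\in A$ prime to $h$ with $ch^k(s-\beta)\in B$, and the derivative $ch^k$
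of this element lies in the plinth ideal. So $b\le k\le-\mu$, and some
conjugate $\alpha'$ satisfies $v(\alpha-\alpha')\le-b$.

For $\gamma\in\Omega$ we have $w_\alpha(s-\gamma)=\min(v(\alpha-\gamma),0)$,
and similarly for $\alpha'$. By the ultrametric inequality,
$$w_\alpha(s-\gamma)+w_{\alpha'}(s-\gamma)\le-b.$$
Factoring $q=a_q\prod_{i=1}^j(s-\gamma_i)$ we obtain
$$0\le w_\alpha(q)+w_{\alpha'}(q)\le2v(a_q)-jb.$$
This proves the first assertion.

For the second, complete $h$ to a system $h,t_2,\dots,t_{n-1}$ adapted to
$v$, and let $\eta=dh\wedge dt_2\wedge\dots\wedge dt_{n-1}$. Then
$v(\eta)=0$. Choose $f\in B$ with $h\nmid\p f$. The form
$\eta\wedge ds=(\eta\wedge df)/\p f$ is regular along $E=\{h=0\}$. Therefore
$\ord_E\Theta(q,\eta)\ge v(a_q)\ge jb/2$.
\end{proof}

\section{Fibrations by Gizatullin surfaces}

By a {\em Gizatullin surface} over a field $K$ of characteristic zero we
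mean a normal affine $K$-surface with two inequivalent $K$-linear locally
nilpotent derivations. For a subalgebra $C\subseteq A$ with fraction field
$K$ we write $A_K=A\otimes_CK$, $B_K=B\otimes_CK$ and $V_K=\Spec B_K$. Thus
$V_K$ is the generic fiber of $V\to\Spec C$.

\begin{thm}\label{thmB}
Assume that $B$ is integral over $A[p]$ for some $p\in B$. The following
conditions are equivalent.
\begin{enumerate}
\item[(i)] $V$ is not semirigid.
\item[(ii)] $\gr B$ has a horizontal homogeneous locally nilpotent
derivation $D$.
\item[(iii)] There is a subalgebra $C\subseteq A$ of transcendence degree
$n-2$, with fraction field $K$, such that $A_K$ is a polynomial ring $K[t]$
and $V_K$ is a Gizatullin surface.
\item[(iv)] $B$ has a locally nilpotent derivation $\delta$ with
$\trdeg(A\cap\ker\delta)=n-2$.
\end{enumerate}
Given $D$ as in {\rm(ii)}, one can achieve that
$C=A\cap\ker\delta=A\cap\ker D$.
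\end{thm}

The main point is (ii)$\Rightarrow$(iii), which we prepare in three lemmas.
In all three we keep the hypothesis of the theorem, fix $D$ as in (ii), and
let
$$N=\deg p\ge1,\qquad C=A\cap\ker D,\qquad K=\Frac C.$$
Since $C\subseteq A$, the filtration commutes with localization at
$C\setminus\{0\}$, and $\gr B_K=(\gr B)\otimes_CK$.

\subsection{The graded ring}

The first lemma is a relative version of the description of parabolic
pairs of horizontal type in \cite[Section 3.3]{FlZa}.

\begin{lem}\label{graded}
We have $D\bar p=0$ and $\trdeg C=n-2$. The ring $\gr B_K$ is finite over
$A_K[\bar p]$, and
$$T:=(\gr B_K)[1/\bar p]=K[v,v^{-1}][\sigma]$$
with algebraically independent homogeneous elements $v$ and $\sigma$ of
coprime degrees $d>0$ and $e$. Finally $A_K=T_0=K[t]$ with
$t=\sigma^dv^{-e}$.
\end{lem}

\begin{proof}
Let $q\in B$ have degree $j$. Its norm with respect to
$L(p)\subseteq L(s)$ is a polynomial in $p$ of degree $j$ with leading
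coefficient $\pm a_q^N/a_p^j$. This is seen by splitting $q$ into linear
factors in $s$. As $q$ is integral over the normal ring $A[p]$, the norm
lies in $A[p]$. Thus
\begin{equation}\label{e3}
\bar q^{\,N}=a\,\bar p^{\,j}\qquad\text{with}\quad a\in A.
\end{equation}

The kernel of $D$ is a graded subring of transcendence degree $n-1$. If it
were contained in $A$ it would equal $A$ by Proposition \ref{facts}(a),
whereas $D$ is horizontal. So it contains some $\bar q$ with $j\ge1$. Since
it is factorially closed, (\ref{e3}) gives $D\bar p=0$. For the same
reason, every nonzero homogeneous $\bar q\in\ker D$ satisfies (\ref{e3})
with $a\in C$. Hence $\ker D$ is algebraic over $C[\bar p]$, and
$\trdeg C=n-2$.

Now $D$ extends to a locally nilpotent derivation of $T$. By (\ref{e3}) the
$N$-th power of any element of $T_0\subseteq L$ lies in the normal ring
$A_K$, so $T_0=A_K$. The kernel of $D$ in $T$ has degree zero part $K$, and
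all its nonzero homogeneous elements are units, again by (\ref{e3}). It
therefore equals $K[v,v^{-1}]$ with $v$ homogeneous of some degree $d>0$.
Choose a homogeneous $r\in T$ with $Dr\ne0=D^2r$, and put $\sigma=r/Dr$.
Proposition \ref{facts}(b) gives $T=K[v,v^{-1}][\sigma]$. As $T_1\ne0$, the
degrees $d$ and $e=\deg\sigma$ are coprime, and so
$T_0=K[\sigma^dv^{-e}]$.

Finally, by (\ref{e3}) the ring $\gr B_K$ is integral over the polynomial
ring $K[t,\bar p]$. It lies in the finite extension $L(u)$ of
$K(t,\bar p)$, so it is a finite module.
\end{proof}

\subsection{A zigzag at infinity}

We use the completion by the Rees algebra, as in \cite{DHK}.

\begin{lem}\label{zigzag}
The surface $V_K$ has a completion over $K$, smooth along the boundary,
whose boundary is a chain $Z_0+Z_1+\dots+Z_l$ with $l\ge1$. The curves $Z_i$
are isomorphic to $\pP^1_K$ and meet transversally in $K$-points. Moreover
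$Z_0^2=0$, and $t$ has no pole along $Z_l$.
\end{lem}

\begin{proof}
Let $\cR=\bigoplus_{j\ge0}(B_K)_j\tau^j\subseteq B_K[\tau]$, where $(B_K)_j$
is the kernel of $\p^{j+1}$ on $B_K$. Then $\cR/\tau\cR=\gr B_K$, so $\cR$ is
finitely generated by Lemma \ref{graded}. The surface $X=\Proj\cR$ is
projective over $\Spec K[t]$, and $V_K=X\setminus S$ with $S=\{\tau=0\}$.
By (\ref{e3}) we have $S=\Proj\gr B_K=\Spec T_0$. So $S$ is a section of
$X\to\Spec K[t]$.

Let $\cR'=\cR[1/(p\tau^N)]$, so that $\cR'/\tau\cR'=T$. Lift $v$ and $\sigma$
to homogeneous elements $\tilde v,\tilde\sigma\in\cR'$, and consider the
surface
$$W=\Spec\cR'/(\tilde v-1).$$
The grading defines an action of the group $\mu_d$ of $d$-th roots of unity
on $W$. The quotient $W/\mu_d=\Spec\,(\cR'[1/\tilde v])_0$ is an open
neighborhood of $S$ in $X$. The subscheme $\{\tau=0\}$ of $W$ is
$\Spec T/(v-1)=\Spec K[\sigma]$. Hence $W$ is smooth along this line. The
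map
$$(\tilde\sigma,\tau):W\to\A^2_K$$
is \'etale along the line and sends it isomorphically onto an axis. It is
equivariant for the action of $\mu_d$ on $\A^2_K$ with weights $(e,1)$.

Thus along $S$ the pair $(X,S)$ is \'etale locally the toric surface
$\A^2/\mu_d$ with one of its two toric boundary curves. As $\gcd(d,e)=1$,
the surface $X$ is smooth along $S$, except for a cyclic quotient
singularity over $t=0$ when $d>1$. Take the minimal resolution of this
point. Over $\bar K$ its exceptional divisor is a chain $Z_2+\dots+Z_l$ of
smooth rational curves, and the proper transform of $S$ meets this chain
transversally in one point of the end curve $Z_2$. For $d=1$ the chain is
empty and $l=1$. The Galois group of $K$ preserves $S$. It therefore
preserves every curve and every node of the chain, and so each of these
curves is isomorphic to $\pP^1_K$.

Over a suitable nonempty open set $U\subseteq\Spec K[t]$ we have
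$V_K=U\times\A^1$, $X=U\times\pP^1$ and $S=U\times\{\infty\}$. We complete
the surface by gluing in $(U\cup\{\infty\})\times\pP^1$. Let $Z_0$ be the
fiber over $t=\infty$, and let $Z_1$ be the closure of $S$. Then $Z_0^2=0$,
and $Z_0$ is the only pole of $t$.
\end{proof}

The next step is the reversion of a zigzag \cite{DaGi, FKZ}. We include it
because we need it over the non-closed field $K$.

\begin{lem}\label{reverse}
$B_K$ has a nonzero $K$-linear locally nilpotent derivation whose kernel is
not $A_K$.
\end{lem}

\begin{proof}
If $Z_i^2=0$, we may blow up a $K$-point of $Z_i$ and contract the proper
transform of $Z_i$. We denote the new curve again by $Z_i$. This does not
change $V_K$.

For $i=0$ this lowers $Z_1^2$ by one if the center is $Z_0\cap Z_1$, and
raises it by one otherwise. So we can achieve $Z_1^2=0$. For $0<i<l$ we take
as center one of the two nodes on $Z_i$. The boundary then remains a chain,
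and $Z_{i+1}^2$ changes by $+1$ or $-1$ according to our choice. Proceeding
with $i=1,\dots,l-1$ we reach a completion with $Z_l^2=0$. The curve $Z_l$
is never contracted, so $t$ still has no pole along it.

Let $\tilde X$ be a resolution of this completion, obtained by modifying
only the singular points of $V_K$. It is a smooth projective surface with
function field $K(t,s)$, so $H^1(\tilde X,\cO)=0$. Hence $|Z_l|$ is a base
point free pencil, given by a function $t'$ with polar divisor $Z_l$. By
normality $t'\in B_K$. Since $t$ has no pole along $Z_l$, we have
$t'\notin K[t]=A_K$.

The generic fiber of $t':\tilde X\to\pP^1_K$ is a smooth curve of genus
zero, and $Z_{l-1}$ is a section. The other boundary curves and the
exceptional curves over $V_K$ lie in fibers. Therefore
$B_K\otimes_{K[t']}K(t')$ is a polynomial ring $K(t')[s']$. By Proposition
\ref{facts}(c), a nonzero multiple of $d/ds'$ is a locally nilpotent
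derivation of $B_K$, and it kills $K[t']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Lemma \ref{hom} gives (i)$\Rightarrow$(ii). Lemmas \ref{graded} and
\ref{reverse} give (ii)$\Rightarrow$(iii), with $C=A\cap\ker D$.

Assume (iii). One of the two derivations of $B_K$ is nonzero on $A_K$. By
Proposition \ref{facts}(c), a multiple $\delta$ of it is a locally
nilpotent derivation of $B$ with $\delta(C)=0$ and $\delta(A)\ne0$. The ring
$A\cap\ker\delta$ is a proper algebraically closed subring of $A$
containing $C$, so its transcendence degree is $n-2$. This proves (iv). If
$C=A\cap\ker D$ then $C$ is algebraically closed in $A$, and hence
$A\cap\ker\delta=C$.

The implication (iv)$\Rightarrow$(i) is clear.
\end{proof}

\section{Applications}

\subsection{Plinth ideals}

\begin{cor}\label{kod}
Let $B$ be factorial and $\p$ irreducible, and suppose that $V$ is not
semirigid.
\begin{enumerate}
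\item[(a)] The primes $h\in A$ with $h^2\mid\pi$ generate an algebra of
transcendence degree at most $n-2$.
\item[(b)] If $A$ is finitely generated, then the complement of the zeros of
these primes in the smooth locus of $\Spec A$ has logarithmic Kodaira
dimension $-\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{half} we have $\Delta(v_h)\ge1$ for these primes.
Suppose that $h_1,\dots,h_{n-1}$ are such primes and are algebraically
independent. The form
$$\frac{dh_1}{h_1}\wedge\dots\wedge\frac{dh_{n-1}}{h_{n-1}}$$
is nonzero and has at most logarithmic poles on every model of $L$. It is
regular at all $v\in\cV$ other than the $v_{h_i}$. So it is admissible and
logarithmic at infinity, which contradicts Theorem \ref{thmA}(b). The same
argument applies to a nonzero logarithmic pluricanonical form on the open
set in (b).
\end{proof}

\begin{cor}\label{poly}
Let $\p$ be an irreducible locally nilpotent derivation of
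$\C[x_1,\dots,x_n]$, where $n\ge2$, and let $\pi$ be a greatest common
divisor of its plinth ideal. Then any $n-1$ multiple prime factors of $\pi$
are algebraically dependent. If the polynomials $\p x_i$ have total degree
at most $d$, then $\pi$ has total degree at most $2d$.
\end{cor}

\begin{proof}
The first assertion follows from Corollary \ref{kod}. For the second, choose
$x_i\notin A$, of degree $j\ge1$ in $s$. The polynomial $\p^jx_i$ has total
degree at most $1+j(d-1)\le jd$. Its square is divisible by $\pi^j$, by
Proposition \ref{half}.
\end{proof}

Together, the two main theorems give a criterion on the quotient alone.

\begin{cor}\label{ufd}
Let $B$ be factorial and integral over $A[p]$ for some $p\in B$, and let
$\p$ be irreducible. Then $V$ has a $\C_+$-action inequivalent to the given
one if and only if $A$ has a nonzero locally nilpotent derivation $\theta$
with $\theta^2(\pi)=0$.
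\end{cor}

\begin{proof}
Suppose that $V$ is not semirigid. Take $C$, $K$, $t$ and $\delta$ as in
Theorem \ref{thmB}, with $\delta(C)=0$, and let
$0\ne\omega\in\Omega^{n-2}_K$. For $0\neq c\in C$ consider
$$\eta=c\,\pi^{-1}(dt\wedge\omega)^2.$$
If $v_h$ is trivial on $K$, then $v_h(\eta)=-b_h\ge-2\Delta(v_h)$. Every
other prime $h$ divides a nonzero element of $C$, and only finitely many
primes are poles of $\pi^{-1}(dt\wedge\omega)^2$. So $\eta$ is admissible for
a suitable $c$. The valuation $\nu=-\deg_\delta$ is trivial on $K$, and
$\nu(t)<0$. By (\ref{e1}),
$$\nu^{\log}(\eta)=(2-\deg_t\pi)\,\nu(t).$$
Theorem \ref{thmA}(a) now gives $\deg_t\pi\le1$. The ring $A$ is finitely
generated by the Artin--Tate lemma, so we may take for $\theta$ a multiple
of $d/dt$ by an element of $C$.

Conversely, given $\theta$, let $C=\ker\theta$ and $K=\Frac C$. Then
$A_K=K[t]$, and the plinth ideal of $B_K$ is $\pi A_K$. If $\pi\in K$, then
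$B_K$ is a polynomial ring in two variables over $K$.

Otherwise we may assume that $\pi=t=\p z$ with $z\in B_K$. The derivation
$\p$ is nonzero on the domain $B_K/(t)$ and kills the class of $z$. This
class is therefore algebraic over $K$. Let $\varphi$ be its minimal
polynomial, and put $y=\varphi(z)/t\in B_K$. As $\p y=\varphi'(z)$ is nonzero
modulo $t$, the class of $y$ is transcendental over $K$. So the inclusion
$K[t,y,z]\subseteq B_K$ is injective modulo $t$. It is an equality after
inverting $t$, and hence it is an equality. Thus $V_K$ is the surface
$ty=\varphi(z)$, which carries the locally nilpotent derivation
$y\,\p/\p z+\varphi'(z)\,\p/\p t$.

In both cases condition (iii) of Theorem \ref{thmB} holds.
\end{proof}

\subsection{The Makar-Limanov invariant}

The invariant $\ML(B)$ is the intersection of the kernels of all locally
nilpotent derivations of $B$. For a graded ring, let $\ML_{\rm h}$ denote the
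intersection taken over the homogeneous ones.

\begin{cor}\label{ml}
If $B$ is integral over $A[p]$ for some $p\in B$, then
$$\ML(B)\subseteq A\cap\ML_{\rm h}(\gr B),$$
and the left side equals $A$ if and only if the right side does. In
particular, if $\ML_{\rm h}(\gr B)=\C$ then $\ML(B)=\C$.
\end{cor}

\begin{proof}
We have $\ML(B)\subseteq A$. For every horizontal homogeneous locally
nilpotent derivation $D$ of $\gr B$, Theorem \ref{thmB} provides a locally
nilpotent derivation $\delta$ of $B$ with $A\cap\ker\delta=A\cap\ker D$. This
gives the inclusion. The second assertion is the equivalence of (i) and
(ii) in that theorem.
\end{proof}

\section{Concluding remarks. Examples}

\begin{exa}\label{hyp}
{\it Hypersurfaces.} Let $R$ be a normal affine domain of positive
dimension, let $0\ne h\in R$, and let $P\in R[z]$ be monic of degree $N\ge2$.
Suppose that
$$B=R[y,z]/(hy-P(z))$$
is a normal domain, and let $\p=h\,\p/\p z+P'(z)\,\p/\p y$. The monomials
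$y^kz^i$ with $0\le i<N$ form an $R$-basis of $B$, and their degrees $kN+i$
are distinct. So $A=R$, the plinth ideal is $hR$, and
$$\gr B\cong R[y,z]/(hy-z^N).$$
Since $B$ is integral over $R[y]$, Theorem \ref{thmB} applies. Whether $V$ is
semirigid therefore depends only on $R$, $h$ and $N$, and not on the
coefficients of $P$.
\end{exa}

\begin{exa}
{\it Sharpness of Corollary \ref{poly}.} In Example \ref{hyp} take
$$R=\C[x_1,\dots,x_{n-2},f],\qquad h=(x_1\cdots x_{n-2})^2,\qquad P=z^2-f.$$
Then $B=\C[x_1,\dots,x_{n-2},y,z]$, and $\pi=h$ has $n-2$ algebraically
independent multiple factors. Simple factors are not subject to this
bound. Indeed, for Freudenburg's derivation of type $(2,5)$ on $\C[x,y,z]$,
the plinth ideal is generated by the product of the two generators of the
kernel \cite{Fr1, Fr2}.
\end{exa}

\begin{exa}
{\it Reduced plinth ideals.} Let $B$ be factorial and $\p$ irreducible.
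Suppose that $A=\C[x_1,\dots,x_{n-1}]$ and that $\pi$ is divisible by
$h=\prod_ix_i(x_i-1)$. The form $h^{-1}(dx_1\wedge\dots\wedge dx_{n-1})^2$ is
admissible by Proposition \ref{half}. On $(\pP^1)^{n-1}$ it has poles of
order at most $2$ along a normal crossing divisor, so it is logarithmic at
infinity. Thus $V$ is semirigid. No knowledge of the equations of $V$, and
no Noether normalization, is needed here.
\end{exa}

\begin{exa}\label{sl2}
{\it Homogeneous threefolds.} Let $\Gamma\subseteq\SL_2$ be a finite
non-cyclic subgroup, and let $V=\SL_2/\Gamma$. Two opposite unipotent
subgroups, acting on the left, give inequivalent $\C_+$-actions on $V$. The
quotient by either of them is $\Spec A\cong\A^2_\C/\Gamma$.

Suppose that a derivation $\delta$ as in Theorem \ref{thmB}(iv) existed, and
choose a non-constant $f\in A\cap\ker\delta$. The general orbits of $\delta$
would map non-constantly into the fibers of $f:\Spec A\to\A^1_\C$. So
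$\Spec A$ would be affine ruled. This is impossible, because a normal
affine ruled surface has only cyclic quotient singularities
\cite[Lemma 1.4]{FlZa}. Hence (i) does not imply (iv) without the
hypothesis on $p$.
\end{exa}

\begin{rem}\label{limits}
The two theorems concern the existence of a second action. They do not
determine $\ML(B)$ in general once a second action exists. Without a
Noether normalization we have only the sufficient condition for
semirigidity in Theorem \ref{thmA}. Both theorems are silent on the
difference between a flexible variety and an affine space. In particular
they do not decide whether the cylinder over the Russell cubic, which is
flexible by \cite{Po}, is isomorphic to $\A^4_\C$.
\end{rem}

\end{document}
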